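\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\gp}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\DeclareMathOperator{\stab}{stab}

\title[Cuspidal Hurwitz equivalence is undecidable]
{The Cuspidal Hurwitz Equivalence Problem is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\geq 90$, Hurwitz equivalence and equality
of braid monodromy types are undecidable for cuspidal
$\Delta^2$-factorizations in $B_n$. For all large $n$ divisible by
$18$, one of the two factorizations can be that of a fixed algebraic
curve, and it is also undecidable whether a cuspidal factorization
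comes from an algebraic curve. When the factors are unrestricted, the
two equivalence problems are undecidable for every $n\geq4$.
\end{abstract}

\maketitle

\section*{Introduction}

Kharlamov and Kulikov asked \cite[\S1.3]{KK} whether Hurwitz
equivalence is decidable for \emph{cuspidal} factorizations in the
braid group $B_n$, those whose factors are conjugates of $\sigma_1$,
$\sigma_1^2$ and $\sigma_1^3$. We show that it is not, even when the
product is the full twist $\Delta^2$.

The question comes from Algebraic Geometry. A plane curve of degree
$n$ with nodes and cusps has a braid monodromy factorization, which is
a cuspidal $\Delta^2$-factorization in $B_n$. Its class under Hurwitz
moves and global conjugation is the braid monodromy type of the curve,
and by Kulikov and Teicher \cite{KT} the type determines the curve up
to isotopy. Conversely, every cuspidal $\Delta^2$-factorization
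describes a symplectic curve. Moishezon \cite{Mo} found that in a
fixed degree there can be infinitely many types, of which only
finitely many are algebraic.

Liberman and Teicher \cite{LT} proved that Hurwitz equivalence of
$\Delta^2$-factorizations in $B_n$ is undecidable for $n\geq5$. Their
factorizations consist of the factor $\Delta^2$ followed by a
factorization of $1$. They are therefore never cuspidal and describe
no curve, and global conjugation is not treated there. On the positive
side, Orevkov \cite{Or} gave a criterion for the Hurwitz equivalence of
factorizations into half-twists in $B_3$.

We construct, for each $n\geq90$, a cuspidal $\Delta^2$-factorization
whose Hurwitz class and whose type cannot be recognized among cuspidal
$\Delta^2$-factorizations by any algorithm. So the isotopy problem for
symplectic cuspidal curves of degree $n$ is undecidable. For large $n$
divisible by $18$ the unrecognizable curve can be chosen algebraic,
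and we deduce that no algorithm tells which cuspidal factorizations
are algebraic. We also extend the theorem of \cite{LT} to types and to
$B_4$. The case of $B_4$, and nothing else in the paper, depends on a
recent preprint of Kazachkov \cite{Ka}.

Several earlier ideas enter the proof. Our curves are obtained by
pulling a curve back under a self-map of the plane and twisting some
of its pieces. This goes back to Moishezon \cite{Mo}, as interpreted
in \cite{ADK}, and to Kulikov's doubling formula \cite{Ku}. Suciu
\cite{Su} recently used twisted doubling to realize groups by curves
with ordinary multiple points, in a degree independent of the lengths
of the relators. On the group-theoretic side we use Mihailova's
subgroup \cite{Mi} and a construction of Adian--Rabin type. Our use of
a spare block imitates Markov's argument for $4$-manifolds (see
\cite{Go}).

The paper has five sections. Section 1 fixes notation and states the
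results we quote. Section 2 concerns blocks with central product.
Section 3 constructs factorizations of the full twist, first by braid
calculations and then from algebraic curves. Section 4 attaches a
cuspidal factorization in $B_{18}$ to each word in a group with
unsolvable word problem. The undecidability theorems are proved in
Section 5.

\section{Preliminaries}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the Artin generators of $B_n$,
and let $\Delta^2=\Delta_n^2=(\sigma_1\cdots\sigma_{n-1})^n$. For
$d\leq n$ we regard $B_d$ as the subgroup of $B_n$ on the first $d$
strands. We write $g^h=h^{-1}gh$. For $i<j$ put
$D_{j,i}=\sigma_{j-1}\cdots\sigma_i$, $D_{j,j}=1$, and
\[
Z_{i,j}=D_{j,i+1}\,\sigma_i\,D_{j,i+1}^{-1}=D_{j,i}D_{j,i+1}^{-1}.
\]

\begin{defn}
A \emph{$g$-factorization} in a group $G$ is a tuple
$F=(f_1,\dots,f_r)$ whose product $m(F)=f_1\cdots f_r$ is $g$. The
\emph{Hurwitz action} is the right action of $B_r$ in which $\sigma_i$
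replaces $(f_i,f_{i+1})$ by $(f_{i+1},f_i^{f_{i+1}})$. We write
$F\cong_H K$ if $F$ and $K$ lie in one orbit, and $\stab(F)$ for the
stabilizer of $F$. We say that $F$ and $K$ have the same \emph{type}
if $F\cong_H K^h$ for some $h\in G$, where $K^h$ is obtained by
conjugating all the factors.
\end{defn}

As in \cite{LT}, $F\otimes K$ denotes concatenation. We write
$F^{\otimes k}$ for the concatenation of $k$ copies of $F$, and
$\gp F$ for the subgroup generated by the factors. Both $m(F)$ and
$\gp F$ are invariant under the Hurwitz action.

\begin{defn}
A factorization $F$ in $B_n$ is \emph{cuspidal} if each factor is
conjugate to $\sigma_1$, $\sigma_1^2$ or $\sigma_1^3$. Such factors
are called \emph{branch points}, \emph{nodes} and \emph{cusps}
respectively. The group $\pi(F)$ has generators $x_1,\dots,x_n$ and
relations
\[
x_1\cdots x_n=1,\qquad (x_1,\dots,x_n)f=(x_1,\dots,x_n)
\quad\text{for each factor $f$ of $F$.}
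\]
\end{defn}

Thus a homomorphism $\pi(F)\to Q$ is the same thing as a
$1$-factorization $\rho$ of length $n$ in $Q$ with
$\gp F\subseteq\stab(\rho)$. Up to isomorphism, $\pi(F)$ depends only
on the type of $F$.

\begin{thm}[{\cite[Theorem 1.1 and Remark 1.2]{KK}}]\label{stable}
Let $F$ and $F'$ be cuspidal factorizations in $B_d$ with the same
product and the same numbers of branch points, nodes and cusps. Then
$F\otimes\Omega\cong_H F'\otimes\Omega$, where
$\Omega=(\sigma_1,\dots,\sigma_{d-1})^{\otimes dN}$ for some $N$.
\end{thm}

\subsection{Curves}

A \emph{Hurwitz curve} is a surface in $\CP^2$ which behaves like an
algebraic curve with respect to a pencil of lines; see \cite[\S3]{KK}.
Algebraic curves in general position are examples. We use the
following facts.

\begin{thm}[\cite{Mo,KT,KK}; see also {\cite[\S3]{Au}}]\label{geom}
Every cuspidal $\Delta^2$-factorization $F$ in $B_n$ is a braid
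monodromy factorization of a Hurwitz curve $C_F$ of degree $n$ with
positive nodes and cusps. After the fiber coordinate is scaled down,
$C_F$ is symplectic. Its symplectic isotopy class and the topology of
the pair $(\CP^2,C_F)$ depend only on the type of $F$. Moreover
$\pi_1(\CP^2\setminus C_F)\cong\pi(F)$.
\end{thm}

The last statement is the Zariski--van Kampen theorem. We also use its
affine form. For a curve in $\C^2$ whose equation is monic in the
fiber coordinate, the group of the complement is generated by the
meridians in a regular fiber, and the relations say that the braid
monodromy fixes the tuple of meridians.

\subsection{Groups}

Borisov \cite{Bo} constructed a finitely presented group with $12$
relators and unsolvable word problem (see also \cite{Go}). We fix such
a group $\Gamma$, with generators $g_1,\dots,g_r$, and we may assume
that no $g_i$ is trivial. Since its word problem is unsolvable,
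$\Gamma$ is not abelian.

\begin{thm}[{\cite[Chapter V, \S9]{LS}}]\label{sc}
Let $\mathcal R$ be a symmetrized subset of a free product which
satisfies the small cancellation condition $C'(1/6)$. Then each free
factor embeds in the quotient by the normal closure of $\mathcal R$.
\end{thm}

\section{Stabilizers and Central Blocks}

\begin{prop}\label{basic}
Let $\rho=(x_1,\dots,x_n)$ be a factorization in any group.
\begin{enumerate}
\item $\stab(\rho^g)=\stab(\rho)$ for every $g$.
\item If $R$ has length $n-1$, then
\begin{align*}
((y)\otimes R)\,\sigma_1\cdots\sigma_{n-1}&=R\otimes(y^{m(R)}),\\
(R\otimes(y))\,\sigma_{n-1}\cdots\sigma_1&=(y)\otimes R^y.
\end{align*}
\item If $m(\rho)=1$, then $\Delta_n^2\in\stab(\rho)$.
\item The braids $Z_{i,j}$, $Z_{i,j}^2$, $Z_{i,j}^3$ fix $\rho$ if and
only if, respectively, $x_i=x_j$, $x_ix_j=x_jx_i$,
$x_ix_jx_i=x_jx_ix_j$.
\end{enumerate}
\end{prop}

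\begin{proof}
Parts (1) and (2) follow from the definition of the action. If
$m(\rho)=1$, then by (2) the braid $\sigma_1\cdots\sigma_{n-1}$
rotates $\rho$ cyclically, which gives (3). For (4), the tuple
$\rho D_{j,i+1}$ has $x_i,x_j$ in places $i,i+1$. The braids
$\sigma_1,\sigma_1^2,\sigma_1^3$ preserve the product of a pair
$(x,y)$, and change its first entry to $y$, $x^y$, $y^{xy}$
respectively.
\end{proof}

The next lemma is well known; compare \cite[Proposition 1.1]{KK} and
\cite[\S3]{LT}.

\begin{lem}\label{block}
Suppose that $m(V)$ is central. Then the block $V$ in
$A\otimes V\otimes B$ can be moved to any position without changing
any factor. Moreover,
$A\otimes V\otimes B\cong_H A\otimes V^g\otimes B$ for all
$g\in\gp{A\otimes B}$.
\end{lem}

\begin{proof}
By Proposition \ref{basic}(2),
$(f)\otimes V\cong_H V\otimes(f)\cong_H(f)\otimes V^f$. The first
equivalence moves $V$. The two together conjugate $V$ by any factor
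$f$ of $A\otimes B$. They apply equally to each conjugate of $V$, so
we can conjugate by $f^{-1}$ as well, and iterate.
\end{proof}

\begin{lem}\label{exchange}
Let $E$ and $E'$ be cuspidal $\Delta^2$-factorizations in $B_d$ with
the same numbers of branch points, nodes and cusps. Suppose that they
have at least one branch point and that $\gp{E'}=B_d$. Then for all
large $k$, every concatenation of $k$ conjugates of $E$, two of which
together generate $B_d$, is Hurwitz equivalent to $(E')^{\otimes k}$.
\end{lem}

\begin{proof}
Take $\Omega$ from Theorem \ref{stable}, with
$E\otimes\Omega\cong_H E'\otimes\Omega$. Let $L$ be its length, and
let $k\geq L+3$. Consider a concatenation of $k$ blocks, each
conjugate to $E$ or $E'$, in which one or two \emph{reserved} blocks
generate $B_d$. By Lemma \ref{block} we can permute the blocks, and
conjugate each unreserved block by any braid.

We claim that an unreserved block $E^g$ can be replaced by $E'$
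without changing the others. Put it first and conjugate it to $E$.
Conjugate $L$ other unreserved blocks so that the $i$-th of them
contains the $i$-th factor of $\Omega$. Moving these $L$ factors to
the left, unchanged, gives $E\otimes\Omega\otimes K$ for some $K$.
This is equivalent to $E'\otimes\Omega\otimes K$. Now move the $L$
factors back, and undo the conjugations of their blocks and the
permutation. This proves the claim.

Reserve the two given blocks, and replace all the others by $E'$. Then
reserve one copy of $E'$ instead, and replace the remaining two.
\end{proof}

\section{On Factorizations of the Full Twist}

Let $d,k\geq2$. Divide $kd$ strands into $k$ consecutive
\emph{bundles} of $d$ strands. If $F$ is a braid or a factorization in
$B_d$, let $F_{(j)}$ be its copy on the $j$-th bundle. Put
$\Theta_j=(\Delta_d^2)_{(j)}$.

\begin{defn}
$T_{d,k}=(Z_{1,d+1},Z_{2,d+2},\dots,Z_{(k-1)d,kd})$.
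\end{defn}

The following identities are variants, for $k$ bundles, of Kulikov's
doubling formula \cite{Ku}.

\begin{lem}\label{pencil}
Let $\gamma=m(T_{d,k})$. Then:
\begin{enumerate}
\item $\gamma\sigma_i\gamma^{-1}=\sigma_{i+d}$ for $1\leq i<(k-1)d$.
\item $\Delta_{kd}^2=\Theta_1^k\cdots\Theta_k^k\,\gamma^k$.
\item $\Delta_{kd}^2=\Theta_1^{k^2}\,(\lambda^{-1}\gamma\lambda)\,
\gamma^{k-1}$ for some $\lambda\in\gp{\Theta_1,\dots,\Theta_k}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S_j$ be the positive crossing of bundles $j$ and $j+1$, in which
the strands of each bundle stay parallel. For example,
$S_1=D_{d+1,1}D_{d+2,2}\cdots D_{2d,d}$. Conjugation by $S_j$
interchanges $\Theta_j$ and $\Theta_{j+1}$. The braid
$S=S_1\cdots S_{k-1}$ carries the first bundle across all the others,
so $S\sigma_iS^{-1}=\sigma_{i+d}$ for $i<(k-1)d$. A full twist of all
strands is a full twist of the bundles together with a full twist
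inside each bundle:
\[
\Delta_{kd}^2=S^k\,\Theta_1\cdots\Theta_k .
\]

We have $\sigma_lD_{j,i}=D_{j,i}\sigma_{l+1}$ for $i\leq l\leq j-2$.
Using this to move the inverse terms to the right, we get
\[
\prod_{i=1}^dZ_{i,d+i}=\prod_{i=1}^dD_{d+i,i}D_{d+i,i+1}^{-1}
=S_1D_{2d,d+1}^{-d}=S_1\Theta_2^{-1}.
\]
The same holds for each pair of adjacent bundles. Hence
\[
\gamma=S_1\Theta_2^{-1}S_2\Theta_3^{-1}\cdots S_{k-1}\Theta_k^{-1}
=S\,\Theta_k^{1-k}.
\]
This gives (1). Since $S$ permutes the $\Theta_j$ cyclically, it also
gives $\gamma^k=S^k(\Theta_1\cdots\Theta_k)^{1-k}$, and (2) follows.

The map $\lambda\mapsto\lambda^{-1}\gamma\lambda\gamma^{-1}$ is an
endomorphism of the abelian group $\gp{\Theta_1,\dots,\Theta_k}$. Its
image contains every $\Theta_j^{-1}\Theta_{j+1}$, and so it contains
$\Theta_1^{-k^2}\Theta_1^k\cdots\Theta_k^k$. If $\lambda$ is a
preimage of this element, then (3) follows from (2).
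\end{proof}

\begin{defn}
Let $E$ be the following factorization in $B_{18}$:
\[
E=(\sigma_1^3)^{\otimes6}\otimes(\sigma_3^3)^{\otimes6}\otimes\cdots
\otimes(\sigma_{17}^3)^{\otimes6}\otimes T_{2,9}^{\otimes9}.
\]
\end{defn}

By Lemma \ref{pencil}(2), $E$ is a cuspidal $\Delta^2$-factorization.
It has $54$ cusps, $144$ branch points and no nodes, and it is modeled
on Zariski's curves $f^2+g^3=0$. By Proposition \ref{basic}(4),
\begin{equation}\label{Efix}
\gp E\subseteq\stab\bigl((a,b)^{\otimes9}\bigr)
\quad\text{whenever } aba=bab .
\end{equation}

The other two lemmas of this section are needed only for the results
on algebraic curves.

\begin{lem}\label{curve}
There is an algebraic curve of degree $18$, with $54$ cusps and no
other singular points, whose braid monodromy factorization $E'$
satisfies $\gp{E'}=B_{18}$.
\end{lem}

\begin{proof}
By a theorem of Thom \cite{Th}, there is a polynomial of degree $m$
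with any prescribed critical values, and any prescribed partitions of
$m$ as multiplicities above them, provided that the total ramification
is $m-1$. Choose $p$ of degree $17$ and $q$ of degree $18$ with the
following multiple points:
\[
\begin{array}{c|c|c|c}
 &\text{over }0&\text{over }1&\text{elsewhere}\\ \hline
p&8\text{ double}&2\text{ triple}&4\text{ double}\\
q&6\text{ triple}&3\text{ double}&2\text{ double}
\end{array}
\]
Take the six critical values in the last column to be distinct. Let
$C$ be the projective closure of $p(x)=q(y)$. Its affine singular
points are the pairs of critical points with equal values. There are
$8\cdot6+2\cdot3=54$ of them, and each is an ordinary cusp. The line
at infinity meets $C$ in a single point, which is smooth because
$\deg p=\deg q-1$.

Project $C$ from another point of that line. Then all $18$ sheets come
together at one smooth point, where the projection has the local form
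$z\mapsto z^{18}$. A small generic move of the center splits this
point into $17$ simple tangencies. As for any Morse perturbation of
$z^{18}$, their monodromies along suitable paths are
$\sigma_1,\dots,\sigma_{17}$.
\end{proof}

We now pull a curve back under a polynomial map. For $k=2$ this is the
geometric reading of Kulikov's formula given in \cite{Su}. Statement
(2) is of a kind proved by Oka \cite{Ok}.

\begin{lem}\label{pull}
Let $F$ be a braid monodromy factorization of an algebraic curve $C$
of degree $d$ with nodes and cusps, in generic coordinates, and let
$k\geq2$. There is a factorization $T^*$ in $B_{kd}$, consisting of
branch points, with the following properties.
\begin{enumerate}
\item $F_{(1)}^{\otimes k}\otimes\cdots\otimes F_{(k)}^{\otimes k}
\otimes T^*$ is a braid monodromy factorization of an algebraic curve
$\widehat C$ of degree $kd$ with nodes and cusps.
\item $\pi_1(\C^2\setminus\widehat C)\cong\pi_1(\C^2\setminus C)$.
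\item For every $1$-factorization $X$ of length $d$ in a group $Q$,
there are $z_1,\dots,z_k\in Q$ such that
$\gp{T^*}\subseteq\stab(X^{z_1}\otimes\cdots\otimes X^{z_k})$.
\end{enumerate}
\end{lem}

\begin{proof}
We project to the $x$-axis. Let $f(x,y)=0$ be the equation of $C$. Its
leading form is $\prod_i(y-\tau_ix)$, with the $\tau_i$ distinct and
nonzero. Let $C_\varepsilon$ be the curve defined by
$f_\varepsilon=\varepsilon^df(x/\varepsilon,y/\varepsilon)$. It is a
copy of $C$ for $\varepsilon\neq0$, and $C_0$ is the union of the
lines $y=\tau_ix$.

Choose a monic polynomial $q$ of degree $k$ with $k-1$ nonzero
critical values $c_j$, such that the numbers $c_j/\tau_i$ are all
distinct. Let $\widetilde C_\varepsilon$ be the curve
$f_\varepsilon(x,q(y))=0$. Take a closed disc $W$ about $0$ containing
no $c_j$, so that $q^{-1}(W)$ consists of $k$ discs $W_1,\dots,W_k$.
Take a closed disc $D$ about $0$ with each $\tau_iD$ in the interior
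of $W$, and a base point on $\partial D$. In the fiber over this
point, let the $j$-th bundle consist of the points in $W_j$, and
identify it with the points in $W$ by means of $q$.

Outside $D$, the only critical points of the projection of
$\widetilde C_0$ are simple tangencies over the points $c_j/\tau_i$.
Let $T'$ be the tuple of their monodromies, along loops outside $D$
which complete $\partial D$ to a geometric basis. Fix a small
$\varepsilon\neq0$. Outside $D$ the curve $\widetilde C_\varepsilon$
has the same monodromy $T'$. All the critical values of
$C_\varepsilon$ lie in $D$, and over $D$ the curve
$\widetilde C_\varepsilon$ consists of one copy of $C_\varepsilon$ in
each $D\times W_j$. So, for suitable paths in $D$ and a suitable
identification of the braid group of $W$ with $B_d$, the monodromy of
$\widetilde C_\varepsilon$ is
\[
K=F_{(1)}\otimes\cdots\otimes F_{(k)}\otimes T'.
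\]
Here critical points in a common fiber are listed as separate,
commuting factors.

Let $c$ be a regular value of the projection of
$\widetilde C_\varepsilon$, and move the base point to $c$. Let
$\widehat C$ be the curve $f_\varepsilon(x^k+c,q(y))=0$. Its leading
form is $\prod_i(y^k-\tau_ix^k)$, so it has degree $kd$ and is
transverse to the line at infinity. Under $x\mapsto x^k+c$, a system
of paths from $c$ lifts to $k$ consecutive systems of paths from $0$.
Hence the monodromy of $\widehat C$ is $K^{\otimes k}$. (A small move
of the center of projection puts the critical points in distinct
fibers.) Move all the blocks $F_{(j)}$ to the left, unchanged, and
sort them by $j$. We obtain the factorization in (1), in which each
factor of $T^*$ is a conjugate of a factor of $T'$ by a product of the
$\Theta_j$.

To prove (2), note that $K$ and $K^{\otimes k}$ generate the same
group. So the complements of $\widehat C$ and
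$\widetilde C_\varepsilon$ in $\C^2$ have the same fundamental group.
Now project $\widetilde C_\varepsilon$ and $C_\varepsilon$ to the
$y$-axis. Their equations are monic in $x$ up to a constant, and the
first family of fibers is the pullback of the second by $q$. For small
$\varepsilon$ all the critical values of the second lie in $W$, and
$q$ maps $W_1$ homeomorphically onto $W$. So these two monodromy
groups agree as well, and (2) follows.

To prove (3), note that the monodromy of $C_0$ is $\Delta_d^2$, which
fixes $X$. So $X$ defines a homomorphism
$\pi_1(\C^2\setminus C_0)\to Q$. Pull it back to
$\C^2\setminus\widetilde C_0$ by $(x,y)\mapsto(x,q(y))$. The meridians
of the $j$-th bundle are the lifts to $W_j$ of the meridians in $W$,
joined to the base point by a common path. So the tuple of images of
all the meridians has the form $X^{z_1}\otimes\cdots\otimes X^{z_k}$.
It is fixed by the factors of $T'$, by the Zariski--van Kampen
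theorem. It is fixed by each $\Theta_j$, by Proposition
\ref{basic}(3). Hence it is fixed by the factors of $T^*$.
\end{proof}

\section{The Function $V$}

Throughout this section, $w$ is a word in the generators of $\Gamma$.
We first encode $w$ in a quotient of the modular group. The method of
embedding groups in such quotients by small cancellation is classical;
see \cite{Sch}.

\begin{lem}\label{rabin}
From $w$ one can compute a presentation
\[
Q_w=\gp{a,b\mid r_1,\dots,r_{15}}
\]
of a group in which $aba=bab$ and $(ab)^3=1$, such that $Q_w$ is
trivial if $w=_\Gamma1$, and $Q_w$ contains $\Gamma$ otherwise.
\end{lem}

\begin{proof}
We have $\gp{a,b\mid aba=bab,\ (ab)^3=1}=\gp{s\mid s^2}*\gp{t\mid t^3}$,
where $s=aba$ and $t=ab$. Put $\alpha=st$. Fix a large $L$ and
integers $n_{i,j}$, for $0\leq i\leq r$ and $1\leq j\leq100$, whose
absolute values are distinct and lie in $[L,2L]$. We require that
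$n_{i,j}>0$ for $i\geq1$ and that $\sum_jn_{0,j}=1$. (For the
$n_{0,j}$, take $25$ quadruples $l,-(l+1),-(l+2),l+3$, and add $1$ to
the largest term.) Let $Q_w$ be the quotient of $\Gamma*\gp s*\gp t$
by the relators
\begin{align*}
R_0&=w\,\alpha^{n_{0,1}}\,w\,\alpha^{n_{0,2}}\cdots
 w\,\alpha^{n_{0,100}},\\
R_i&=g_i^{-1}\alpha^{n_{i,1}}(st^{-1})\alpha^{n_{i,2}}(st^{-1})\cdots
 (st^{-1})\alpha^{n_{i,100}}\qquad(1\leq i\leq r).
\end{align*}
Use $R_i$ to eliminate $g_i$. This leaves the generators $a,b$ and
$2+12+1=15$ relators.

If $w=_\Gamma1$, then $R_0$ gives $st=1$. Hence $s=t=1$, and $Q_w$ is
trivial.

Suppose that $w\neq_\Gamma1$. Then each $R_i$ is cyclically reduced in
the free product of the three factors, and has length at least $200L$.
Call the displayed letters $w$, $g_i^{-1}$, $t^{-1}$, and the
corresponding letters of the inverse relators, \emph{separators}.
Consecutive separators in a cyclic word $R_i^{\pm1}$ have at most
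$4L+1$ letters between them. If the letters $s$ are ignored, what lies
between them is a maximal run of $|n_{i,j}|$ equal letters $t^{\pm1}$.
The length of this run determines $i$ and $j$, and its sign then
distinguishes $R_i$ from $R_i^{-1}$. So a subword containing two
separators occurs in only one position among all the cyclic words
$R_i^{\pm1}$.

An element of the symmetrized set of relators is determined by its
first letter and the position of its second. Therefore a piece, with
its first and last letters removed, contains at most one separator.
Every piece thus has length at most $8L+5<200L/6$. By Theorem
\ref{sc}, $\Gamma$ embeds in $Q_w$.
\end{proof}

Next we turn the relators into braids in $B_8$. Let $F_2$ be the free
group on $a,b$. Define a homomorphism $\xi\colon F_2\to B_8$ and two
braids $\eta_1,\eta_2$ by
\begin{align*}
\xi(b)&=\sigma_2\cdots\sigma_7\,\sigma_7\cdots\sigma_2,&
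\xi(a)&=\sigma_1^{-1}\xi(b)\sigma_1,\\
\eta_1&=\sigma_3\cdots\sigma_7\,\sigma_7\cdots\sigma_3,&
\eta_2&=\sigma_3\cdots\sigma_7 .
\end{align*}
In $\xi(b)$ the second strand goes around the last six, so $\xi(b)$
commutes with $\sigma_3,\dots,\sigma_7$. Hence $\xi(F_2)$ commutes
with $\eta_1$ and $\eta_2$. Put
\[
h_i=\xi(r_i)\quad(1\leq i\leq15),\qquad
h_{16}=\eta_1\xi(a)^{-1},\qquad h_{17}=\eta_2\xi(aba)^{-1}.
\]
The group $H_w=\gp{h_1,\dots,h_{17}}$ is a version of Mihailova's
subgroup.

\begin{lem}\label{mih}\hfill
\begin{enumerate}
\item $H_w$ fixes the factorization $(a,b)^{\otimes4}$ in $Q_w$.
\item If $Q_w$ is trivial, then $\eta_2\in H_w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X=(a,b)^{\otimes3}$, so that $m(X)=1$ in $Q_w$. For
$g\in Q_w$ put $\rho_g=(a,b)\otimes X^g$. By Proposition
\ref{basic}(2), if the last six entries of a tuple have product $1$,
then $\xi(b)$ conjugates them by the second entry and fixes the first
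two. Since the second entry of $\rho_g\sigma_1^{-1}$ is $a$, we get
$\rho_g\xi(b)=\rho_{gb}$ and $\rho_g\xi(a)=\rho_{ga}$. Thus
$\rho_g\xi(c)=\rho_{gc}$ for every $c\in F_2$. The same proposition
gives
\[
\rho_1\eta_1=\rho_a,\qquad
\rho_1\eta_2=(a,b)\otimes(b,a)^{\otimes3}=\rho_{aba}.
\]
So each $h_i$ fixes $\rho_1$.

(2) The subgroup $N=\xi^{-1}(H_w)$ of $F_2$ contains every $r_i$.
Conjugating by $h_{16}^{\pm1}$ and $h_{17}^{\pm1}$, we see that $N$ is
normalized by $a$ and $aba$, which generate $F_2$. If $Q_w$ is
trivial, it follows that $N=F_2$. Then $\eta_2=h_{17}\xi(aba)\in H_w$.
\end{proof}

\begin{defn}
We define two cuspidal factorizations of $(\Delta_{18}^2)^{19}$ in
$B_{18}$:
\[
V(w)=E\otimes E^{h_1}\otimes\cdots\otimes E^{h_{17}}\otimes E,
\qquad U=E^{\otimes18}\otimes E^{\eta_2}.
\]
\end{defn}

The function $V$ is computable, and $U$ does not depend on $w$.

\begin{thm}\label{key}\hfill
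\begin{enumerate}
\item $\gp{V(w)}$ fixes the factorization $(a,b)^{\otimes9}$ in $Q_w$.
\item $\gp{E\otimes E^{\eta_2}}=B_{18}$.
\item If $w=_\Gamma1$, then $V(w)\cong_H U$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This follows from \eqref{Efix} and Lemma \ref{mih}(1).

(2) For $1\leq i\leq16$, the factorization $E$ has the factor
\[
Z_{i,i+2}=\sigma_{i+1}\sigma_i\sigma_{i+1}^{-1}
=\sigma_i^{-1}\sigma_{i+1}\sigma_i .
\]
So a subgroup containing $\gp E$ contains $\sigma_i$ if and only if it
contains $\sigma_{i+1}$. Hence $\gp E$ and $\sigma_2$ generate
$B_{18}$. It remains to note that
$Z_{2,4}^{\eta_2}=\sigma_2^{\sigma_4\cdots\sigma_7}=\sigma_2$.

(3) Let $M$ be the group generated by the first $18$ blocks of $V(w)$.
We first show that $H_w$ normalizes $M\cap B_8$. Put
$l=m(T_{2,9})^{-4}\in\gp E$, and let $h$ be one of the $h_i$. By Lemma
\ref{pencil}(1), $h^l$ lies in $\gp{\sigma_9,\dots,\sigma_{15}}$, and
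so it commutes with $B_8$. The group $M$ contains $l$ and $l^h$, and
hence also
\[
l^{-1}l^h=(h^l)^{-1}h .
\]
Conjugation by this element of $M$ agrees on $B_8$ with conjugation by
$h$. So $h$ normalizes $M\cap B_8$, as claimed.

Now let $w=_\Gamma1$. By Lemmas \ref{rabin} and \ref{mih},
$\eta_2\in H_w$. Since $Z_{2,4}\in M\cap B_8$, we get
$\sigma_2=Z_{2,4}^{\eta_2}\in M$, and so $M=B_{18}$. By Lemma
\ref{block} we may replace the last block of $V(w)$ by $E^{\eta_2}$.
After this, the first and last blocks generate $B_{18}$, by (2). The
same lemma then lets us replace each $E^{h_i}$ by $E$. The result is
$U$.
\end{proof}

\section{The Main Results}

Factorizations are given to an algorithm as lists of words in the
$\sigma_i^{\pm1}$.

\begin{thm}\label{main}\hfill
\begin{enumerate}
\item For every $n\geq90$ there is a cuspidal $\Delta^2$-factorization
$u$ in $B_n$ for which both of the following problems are undecidable.
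Given a cuspidal $\Delta^2$-factorization $v$ in $B_n$, with the same
numbers of branch points, nodes and cusps as $u$:
\begin{enumerate}
\item is $v$ Hurwitz equivalent to $u$?
\item does $v$ have the same type as $u$?
\end{enumerate}
\item If in addition $18$ divides $n$, then $u$ can be chosen with
$n^2/6$ cusps and no nodes.
\item If $18$ divides $n$ and $n$ is large enough, then $u$ can be
chosen to be a braid monodromy factorization of an algebraic curve
with $n^2/6$ cusps and no other singular points.
\end{enumerate}
\end{thm}

\begin{proof}
In each case we construct $u$ and a computable family $v_w$ of
admissible inputs such that
\begin{equation}\label{dich}
\begin{gathered}
\pi(u)\text{ is abelian},\qquad
v_w\cong_H u\ \text{ if } w=_\Gamma1,\\
\pi(v_w)\text{ is not abelian if } w\neq_\Gamma1 .
\end{gathered}
\end{equation}
An algorithm for (a) or for (b) would then solve the word problem in
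$\Gamma$. By Lemma \ref{rabin}, the last condition holds as soon as
$\pi(v_w)$ maps onto $Q_w$.

\emph{Proof of (2).} Let $n=18k$ with $k\geq5$, so that $k^2\geq19$.
Let $T=T_{18,k}$, take $\lambda$ from Lemma \ref{pencil}(3), and put
\begin{gather*}
Y=E^{\otimes(k^2-19)}\otimes T^\lambda\otimes T^{\otimes(k-1)},\\
u=U\otimes Y,\qquad v_w=V(w)\otimes Y .
\end{gather*}
By that lemma, $u$ and $v_w$ are $\Delta_n^2$-factorizations. They are
cuspidal, with $54k^2=n^2/6$ cusps and no nodes. If $w=_\Gamma1$, then
$v_w\cong_H u$ by Theorem \ref{key}(3).

The group $\gp u$ contains $B_{18}$ and every $Z_{i,i+18}$. By
Proposition \ref{basic}(4), all the generators of $\pi(u)$ are equal,
so $\pi(u)$ is cyclic.

Consider the $1$-factorization $\rho=(a,b)^{\otimes9k}$ in $Q_w$. It
is fixed by the factors of $V(w)$ and of $E$, by Theorem \ref{key}(1).
It is fixed by the factors of $T$, by Proposition \ref{basic}(4). It
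is fixed by $\lambda$, because each bundle has product $(ab)^9=1$. So
$\rho$ defines a surjection $\pi(v_w)\to Q_w$.

\emph{Proof of (1).} Start with the factorizations just constructed in
$B_{90}$. We have
\[
\Delta_j^2=\Delta_{j-1}^2\,\sigma_{j-1}\cdots\sigma_1\,
\sigma_1\cdots\sigma_{j-1}
=\Delta_{j-1}^2\,Z_{1,j}^2\cdots Z_{j-1,j}^2 .
\]
For $j=91,\dots,n$ in turn, append the nodes
$(Z_{1,j}^2,\dots,Z_{j-1,j}^2)$ to $u$ and to $v_w$. This preserves
Hurwitz equivalence. The new generators of $\pi(u)$ are central, so
$\pi(u)$ stays abelian. The new factors fix $\rho\otimes(1,\dots,1)$,
so $\pi(v_w)$ still maps onto $Q_w$.

\emph{Proof of (3).} Let $E'$ be as in Lemma \ref{curve}. Like $E$, it
has $54$ cusps and no nodes, and therefore $144$ branch points. By
Theorem \ref{key}(2) and Lemma \ref{exchange}, for all large $k$ we
have
\begin{equation}\label{toalg}
U\otimes E^{\otimes(k-19)}\cong_H(E')^{\otimes k}.
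\end{equation}
For such $k$, let $n=18k$ and apply Lemma \ref{pull} to $F=E'$. Put
$K_w=V(w)\otimes E^{\otimes(k-19)}$ and
\begin{align*}
u&=(E'_{(1)})^{\otimes k}\otimes\cdots\otimes(E'_{(k)})^{\otimes k}
 \otimes T^*,\\
v_w&=(K_w)_{(1)}\otimes\cdots\otimes(K_w)_{(k)}\otimes T^* .
\end{align*}
Then $u$ comes from an algebraic curve with $54k^2$ cusps and no other
singular points. The factorization $v_w$ has the same product as $u$
and the same numbers of factors of each kind. If $w=_\Gamma1$, then
$v_w\cong_H u$ by Theorem \ref{key}(3) and \eqref{toalg}.

Since $\gp{E'}=B_{18}$, the curve of Lemma \ref{curve} has cyclic
group in a generic affine chart. By Lemma \ref{pull}(2), $\pi(u)$ is
cyclic.

Finally, apply Lemma \ref{pull}(3) to $X=(a,b)^{\otimes9}$ in $Q_w$.
The resulting $1$-factorization $X^{z_1}\otimes\cdots\otimes X^{z_k}$
is fixed by the factors of $T^*$. It is fixed by the factors of each
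$(K_w)_{(j)}$, by Theorem \ref{key}(1) and Proposition
\ref{basic}(1). So it defines a surjection $\pi(v_w)\to Q_w$.
\end{proof}

\begin{cor}
For every $n\geq90$ there is a symplectic curve $C\subset\CP^2$ of
degree $n$, with positive nodes and cusps, with the following
property. No algorithm decides, given a cuspidal
$\Delta^2$-factorization $v$ in $B_n$, whether $C_v$ is symplectically
isotopic to $C$. The same holds for homeomorphism of the pairs
$(\CP^2,C_v)$ and $(\CP^2,C)$, and for homotopy equivalence of the
complements. For large $n$ divisible by $18$, the curve $C$ can be
chosen algebraic.
\end{cor}

\begin{proof}
Take $C=C_u$. By \eqref{dich} and Theorem \ref{geom}, each of the
three relations holds between $C_{v_w}$ and $C$ exactly when
$w=_\Gamma1$.
\end{proof}

The next theorem concerns the recognition of algebraic curves.

\begin{thm}
Let $n$ be a sufficiently large multiple of $18$. It is undecidable
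whether a cuspidal $\Delta^2$-factorization $v$ in $B_n$ is a braid
monodromy factorization of an algebraic curve. It is also undecidable
whether $C_v$ is isotopic to an algebraic curve.
\end{thm}

\begin{proof}
By semialgebraic triviality \cite{Ha}, the complements of algebraic
plane curves of degree $n$ fall into finitely many homeomorphism
classes. Fix finite presentations $G_1,\dots,G_e$ of their fundamental
groups, and record which of these groups are abelian. This is a finite
amount of data, independent of $w$.

Suppose that one of the two problems has an algorithm, and run it on
the factorization $v_w$ from the proof of Theorem \ref{main}(3). If
the answer is no, then $w\neq_\Gamma1$, by \eqref{dich}. If the answer
is yes, then $\pi(v_w)$ is isomorphic to some $G_i$, and we can find
such an $i$ by enumerating Tietze transformations. By \eqref{dich},
$w=_\Gamma1$ if and only if this $G_i$ is abelian. We have solved the
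word problem in $\Gamma$, a contradiction.
\end{proof}

We now return to arbitrary factors. Recall that the right-angled Artin
group of a graph is generated by the vertices, with the relations that
adjacent vertices commute. The group of a square, $F_2\times F_2$, has
a finitely generated subgroup with undecidable membership problem
\cite{Mi}. Kazachkov \cite{Ka} proved the same for the group of a
pentagon. We also use Koberda's theorem \cite{Ko}: sufficiently high
powers of the Dehn twists about finitely many pairwise non-isotopic
essential simple closed curves generate the right-angled Artin group
of the disjointness graph of the curves.

\begin{thm}
Let $n\geq4$ and $z\in\{1,\Delta^2\}$. There is a $z$-factorization
$u$ in $B_n$ such that it is undecidable whether a given
$z$-factorization is Hurwitz equivalent to $u$, and undecidable
whether it has the type of $u$.
\end{thm}

\begin{proof}
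The pure braid group on $n$ strands is the direct product of $\Z$ and
the pure mapping class group of a sphere with $n+1$ punctures. With
five punctures placed on a circle, the curves around consecutive pairs
have a pentagon as their disjointness graph. With six or more
punctures, we get a square by taking two intersecting curves in each
of two disjoint discs with three punctures. In either case, add a
curve which meets all the chosen ones essentially. By Koberda's
theorem, $B_n$ contains a free product $G=A*\gp e$, where $e$ has
infinite order and $A$ is a finitely generated group with a subgroup
$H=\gp{y_1,\dots,y_l}$ whose membership problem is undecidable.

For $g\in A$ put
\[
v_g=(z,\,y_1,y_1^{-1},\dots,y_l,y_l^{-1},\,e,e^{-1})
\otimes(e,e^{-1})^g,
\]
and let $u=v_1$. If $g\in H$, then $v_g\cong_H u$ by Lemma
\ref{block}.

The group $G$ is the semidirect product of $A$ with the free group on
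$\{e^c: c\in A\}$. So $\gp{H,e,e^g}$ is the semidirect product of $H$
with the free group on $\{e^c: c\in H\cup gH\}$. Its abelianization is
$H^{\mathrm{ab}}\times\Z$ if $g\in H$, and
$H^{\mathrm{ab}}\times\Z^2$ otherwise. Since $G$ has trivial center,
$\gp{v_g}=\gp z\times\gp{H,e,e^g}$. Hence, for $g\notin H$, the groups
$\gp{v_g}$ and $\gp u$ are not isomorphic, and $v_g$ does not have the
type of $u$. Either algorithm would therefore decide membership in
$H$.
\end{proof}

\begin{rem}
Non-algebraic inputs cannot be avoided in Theorem \ref{main}. In a
fixed degree there are only finitely many algebraic types, so the type
of a factorization known to be algebraic can be found by enumerating
Hurwitz moves and conjugations. We do not claim that the bound $90$ is
sharp. The arguments above do not settle the case of arbitrary factors
in $B_3$, or that of cuspidal $\Delta^2$-factorizations with no cusps.
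\end{rem}

\end{document}
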